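# The embedding capacity of symplectic ellipsoids in dimension six and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDuff and Schlenk computed the size of the smallest ball into which the four-dimensional ellipsoid $E(1,t)$ embeds symplectically. We compute it for $E(1,\dots,1,t)$ in every higher dimension $2n$, and for every ellipsoid whose shortest axis has multiplicity at least $2n/3$. In dimension six we prove two-sided bounds for all ellipsoids, in terms of volume and two consecutive Ekeland–Hofer capacities. In every dimension we find, within a factor of two, the eccentricity beyond which volume is the only obstruction. We also show that the whole Fibonacci staircase reappears in every dimension.

## 1. Introduction

For $a=(a_1,\dots,a_n)$ let $E(a)=\{z\in\mathbb C^n:\sum\pi|z_i|^2/a_i\le1\}$, and let $B(R)=E(R,\dots,R)$. Write $E(a)\hookrightarrow M$ if $E(\lambda a)$ embeds symplectically in $M$ for every $\lambda<1$. We study
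$$c(a)=\inf\{R:E(a)\hookrightarrow B(R)\}.$$

Let $V(a)=(a_1\cdots a_n)^{1/n}$. The Ekeland–Hofer capacity $e_k(a)$ is the $k$-th smallest of the numbers $ja_i$, $j\ge1$, counted with repetition [EH]. Thus $e_k(a)\le R$ if and only if $\sum\lfloor R/a_i\rfloor\ge k$. Volume and these capacities together give exactly the bound
$$c(a)\ge\max\{V(a),e_n(a)\}.\tag{1}$$

### Previous results

McDuff and Schlenk [MS] computed $c$ for $n=2$. Let $g_0,g_1,g_2,\ldots=1,1,2,5,13,\dots$ be the odd-index Fibonacci numbers, and put $(q,d,p)=(g_k,g_{k+1},g_{k+2})$. The $k$-th step of their staircase is
$$c(1,t)=\min(p,qt)/d\qquad\text{for }(d/q)^2\le t\le(p/d)^2.\tag{2}$$
They also showed that $c(1,t)=\sqrt t$ for $t\ge(17/6)^2$.

For $n\ge3$, the best results I know are those of Buse and Hind.

* They proved that $E(a)\hookrightarrow E(a')$ implies $E(a,b)\hookrightarrow E(a',b)$. From this they computed $c$ on several regions where (1) is an equality. In particular, $c(1,\dots,1,t)=\min(t,2)$ for $1\le t\le2^n$ [BH1].
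* They showed that $c(1,\dots,1,t)=t^{1/n}$ for $t\ge(17/6)^n$, and also for $t=21,22$ when $n=3$ [BH2, §5].
* They showed that $c=V$ when the ratio of the longest to the shortest axis exceeds an explicit constant [BH2, §3]. This constant is larger than $10^8$ for $n=3$, and its logarithm grows like $n^3$.

Two neighbouring problems have been solved. McDuff and Siegel [McS2] solved the stabilized problem, whose target is $B^4(R)\times\mathbb C^N$. A 2026 preprint of OpenAI [OAI] proves the Siegel–Yao conjecture [SY] on packings of a ball by balls. For $n\ge3$, no reduction of ellipsoid embeddings to ball packings is known.

### New results

In Theorems 1–4, $n\ge3$. In Theorems 1–3, $a_1\le\dots\le a_n$.

**Theorem 1.** *We have*
$$c(1,\dots,1,t)=\begin{cases}t,&1\le t\le2,\\ 2,&2\le t\le2^n,\\ t^{1/n},&t\ge2^n.\end{cases}$$
*More generally, if $\#\{i:a_i=a_1\}\ge2\,\#\{i:a_i>2a_1\}$, then*
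$$c(a)=\max\{V(a),\min(a_n,2a_1)\}.$$

The first formula closes the gap $2^n<t<(17/6)^n$. The second covers every ellipsoid whose shortest axis has multiplicity at least $2n/3$, whatever its other axes are.

**Theorem 2.** *Every six-dimensional ellipsoid satisfies*
$$\max\{V(a),e_3(a)\}\le c(a)\le\max\{V(a),e_4(a)\}.$$

This determines $c(a)$ whenever $e_4\le V$ or $e_3=e_4$.

**Theorem 3.** *We have $c(a)=V(a)$ if either*
$$\text{(i)}\ \ a_n/a_1\ge9\cdot2^{n-2}\qquad\text{or}\qquad\text{(ii)}\ \ V(a)/a_1\ge3n^{4/3}.$$
*The first constant cannot be lowered below $9\cdot2^{n-3}$, nor the second below $n$.*

In dimension six, Theorems 2 and 3 give $c(1,s,t)=(st)^{1/3}$ for $1\le s\le t$ whenever $t\ge18$ or $st\ge64$.

**Theorem 4.** *Let $(q,d,p)=(g_k,g_{k+1},g_{k+2})$ with $k\ge0$. For all $a$,*
$$c(a)\ge\frac1d\min\{pa_1,\ (d+1)a_2,\dots,(d+1)a_{n-1},\ qa_n\}.$$
*Consequently, if $(d/q)^2\le t\le(p/d)^2$ and $\frac d{d+1}c(1,t)\le b_i\le c(1,t)$ for all $i$, then*
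$$c(1,b_2,\dots,b_{n-1},t)=c(1,t).$$

So each Fibonacci step gives the exact value of $c$ on a set with nonempty interior, in every dimension. It follows that (1) is not always sharp. For example, $c(1,2,5)=5/2$, while (1) gives only $10^{1/3}$.

These results do not determine $c$ everywhere. In particular, I do not know whether $c\le\max\{V,e_{n+1}\}$ always holds for $n\ge4$.

### The embedding theorem

Let $\mu(z)=(\pi|z_i|^2)_i$ and $X_Q=\mu^{-1}(Q)$. Let $\Delta(a)$ be the simplex with $E(a)=X_{\Delta(a)}$. For a full-dimensional convex polytope $\Omega\subset\mathbb R^n$ put $T_\Omega=\operatorname{int}\Omega\times\mathbb R^n/\mathbb Z^n$, with the form $\sum dp_i\wedge d\theta_i$. If $\Omega$ lies in the positive orthant, then $T_\Omega\subset X_\Omega$.

A *lattice map* is an integer matrix of determinant $\pm1$ followed by a real translation. Lattice maps preserve $T_\Omega$ up to symplectomorphism.

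**Theorem 5.** *Let $\Omega\subset\mathbb R^2\times\mathbb R^{n-2}$ be a full-dimensional convex polytope, $n\ge2$. Let $P\subset\mathbb R^2$ be a lattice triangle with an interior lattice point. Put*
$$\Pi=\{(y,r)\in\mathbb R_{\ge0}\times\mathbb R^{n-2}:(q+yP)\times\{r\}\subset\Omega\text{ for some }q\in\mathbb R^2\}.$$
*Suppose $\Pi$ contains the image of $\Delta(a_1,\dots,a_{n-1})$ under a lattice map. Then $E(a_1,\dots,a_n)\hookrightarrow T_\Omega$ whenever $\operatorname{vol}E(a)\le\operatorname{vol}\Omega$.*

Here the $a_i$ need not be ordered. Taking $P=\Delta(2,3)$ gives the following.

**Corollary 6.** *If $\Omega\supset\Delta(2a_1,3a_1,a_2,\dots,a_{n-1})$ and $\operatorname{vol}E(a)\le\operatorname{vol}\Omega$, then $E(a)\hookrightarrow T_\Omega$.*

**Credit.** The mechanism of §§2–3 is due to [OAI]. Lemmas 7 and 8 are versions of its rearrangement and comparison lemmas, and Proposition 10 adapts its surface packing lemma from balls to ellipsoids. I include proofs for completeness. The use of punctured tori goes back to Guth [Gu]. Section 4 is in the spirit of Opshtein [Op] and Witt Nyström [WN]. Section 6 follows the blow-up method of [MP] and the use of cuspidal curves in [McS1]. The new ingredients are the models for arbitrary polytopes (§4), their iteration (§5), and the choice of weights in §6.

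## 2. Rearrangements

Put $m=n-1$ in §§3–4; in this section $m\ge1$ is arbitrary. A *corner* is a polytope
$$\Delta=\{p\in\mathbb R^m_{\ge0}:\ell_1(p)\le1,\dots,\ell_k(p)\le1\},$$
where the linear forms $\ell_j$ have strictly positive coefficients. Its outer boundary $\partial^+\Delta$ is the set where some $\ell_j=1$. This set contains every nonzero vertex.

We regard functions on $\Delta$ as functions on $X_\Delta$ and call them *toric*. Let $\operatorname{Ham}(\Delta)$ be the group generated by Hamiltonians with compact support in $\operatorname{int}X_\Delta$.

Write $p=(x,p')$, with $0\le x\le L(p')$ on $\Delta$. For $f$ continuous and concave on $\Delta$, its decreasing rearrangement in $x$ is
$$R_1f(x,p')=\max_{0\le u\le L(p')-x}\min\{f(u,p'),f(u+x,p')\}.\tag{3}$$
Define $R_i$ similarly, and put $\mathcal R=R_m\cdots R_1$.

The superlevel sets of $R_if$ arise from those of $f$ by sliding each segment parallel to the $i$-th axis down to $\{p_i=0\}$. So $R_if$ and $f$ are equimeasurable. Formula (3) also shows the following.

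* $R_if$ is continuous and concave, and is piecewise affine if $f$ is.
* $R_i$ is 1-Lipschitz for the supremum norm.
* $R_if$ is nonincreasing in $p_i$, and in every variable in which $f$ is nonincreasing. Hence $\mathcal Rf$ is nonincreasing in all variables.

**Lemma 7.** *For each $\delta>0$ there is $\beta\in\operatorname{Ham}(\Delta)$ with $f\circ\beta\ge\mathcal Rf-\delta$.*

*Proof.* By composing maps, it suffices to treat $R_1$ in place of $\mathcal R$.

We first construct a family of planar maps. Fix $N$. On the open disc $D$ of area 1 use $x=\pi|z|^2$ and $\theta=\arg z/2\pi$. Choose $1/(8N)>\epsilon_1>\dots>\epsilon_N>0$ and put
$$B_j=[\epsilon_j,\ j/N-\epsilon_j]\times[\epsilon_j,1-\epsilon_j].$$
The area of $B_j$ lies strictly between $(j-\frac12)/N$ and $j/N$. So there are strictly nested smooth discs $D_j\subset B_j$ of area $(j-\frac12)/N$. By the theorems of Moser and Smale, some compactly supported Hamiltonian diffeomorphism $\psi$ of $D$ maps the centred discs of these areas onto the $D_j$.

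For $j<N$ let $\phi_j^\tau$ be a Hamiltonian flow, supported in $B_{j+1}$, that translates $B_j$ by $(\tau,0)$ for $0\le\tau\le1/N$. For $\tau\in[0,1/N]^{N-1}$ put $\beta_\tau=\phi_{N-1}^{\tau_{N-1}}\circ\dots\circ\phi_1^{\tau_1}\circ\psi$. Then
$$\beta_\tau\{x\le(j-\tfrac12)/N\}\subset B_j+(\tau_j+\dots+\tau_{N-1},0).\tag{4}$$
The map $\beta_\tau$ is generated by a compactly supported Hamiltonian $F^\tau_t$ depending smoothly on $\tau$.

Next we choose the parameters. Fix $\eta>0$ and a smooth function $\ell(p')$ with $L-\eta\le\ell\le L$. Where $L\ge2\eta$, the function $g(x)=f(\ell x,p')-\eta x^2$ is strictly concave on $[0,1]$. Let $I_j=[u_j,u_j+j/N]$ be its superlevel set of length $j/N$. These intervals are nested and continuous in $p'$. Hence $0\le u_j-u_{j+1}\le1/N$ and $u_N=0$. Choose smooth functions $\tau_j(p')\in[0,1/N]$ within $N^{-2}$ of $u_j-u_{j+1}$.

Let $\kappa(p')$ be a cutoff supported in $\{L>2\eta\}$ and equal to 1 on $\{L\ge3\eta\}$. Let $\beta\in\operatorname{Ham}(\Delta)$ be generated by
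$$\kappa(p')\,\ell(p')\,F_t^{\tau(p')}\big(z_1/\sqrt{\ell(p')}\big).$$
It preserves $p'$. Where $\kappa=1$, it acts on $z_1$ by the rescaled $\beta_{\tau(p')}$.

It remains to estimate $f\circ\beta$. By uniform continuity, each $o(1)$ below tends to zero uniformly as $\eta\to0$ and $N\to\infty$. If $L\le3\eta$ or $p_1>(1-\frac1{2N})\ell$, then $p_1=L-o(1)$. Thus $R_1f(p)=\min_uf(u,p')+o(1)$, and $f\circ\beta\ge R_1f-o(1)$.

Otherwise, let $j$ be least with $p_1/\ell\le(j-\frac12)/N$. By (4), the new value of $p_1/\ell$ lies within $1/N$ of $I_j$. Therefore
$$f\circ\beta\ge\min_{I_j}g-o(1)\ge R_1f(\ell j/N,p')-o(1)\ge R_1f(p)-o(1).\qquad\square$$

**Lemma 8.** *Let $W$ be continuous and concave on $\Delta$, with positive mean, and positive on $\partial^+\Delta$. Then there are a continuous toric $K$ and $\beta\in\operatorname{Ham}(\Delta)$ with $(K+W)\circ\beta>K$.*

*Proof.* For $0<\epsilon<1$, the map $K\mapsto\mathcal R(W+(1-\epsilon)K)$ is a contraction of the space of continuous concave functions. Let $K$ be its fixed point and put $f=W+(1-\epsilon)K$. Equimeasurability gives
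$$\min K=\min f,\qquad K(0)=\max K\ge\operatorname{mean}K=\epsilon^{-1}\operatorname{mean}W.$$
So $f(0)>0$ if $\epsilon$ is small.

The concave function $f$ attains its minimum at a vertex $v$. If $v=0$, then $\min K>0$. If $v\ne0$, then $\min K\ge W(v)+(1-\epsilon)\min K$, and again $\min K>0$. Apply Lemma 7 to $f$ with $\delta<\epsilon\min K$. Then
$$(K+W)\circ\beta\ge f\circ\beta+\epsilon\min K>K.\qquad\square$$

## 3. Surfaces with a handle

Let $Q\subset\mathbb R^m_{\ge0}$ be a convex polytope, $\omega$ the standard form on $X_Q$, and $\Sigma$ an oriented surface. Smooth objects on compact sets are understood to extend to neighbourhoods.

A 1-form $\lambda$ on $\Sigma\times X_Q$ is *horizontal* if it vanishes on $TX_Q$. In oriented coordinates on $\Sigma$ write $\lambda=\lambda_1ds+\lambda_2d\theta$. Computing the top power shows that $\omega+d\lambda$ is symplectic if $\lambda_1,\lambda_2$ Poisson commute on $X_Q$ and $\partial_s\lambda_2-\partial_\theta\lambda_1>0$.

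A *positive family* is a smooth family of 1-forms $\lambda_p$ on $\Sigma$, $p\in Q$, with $d\lambda_p>0$. It defines a horizontal form $\lambda$ with toric coefficients, so $\omega+d\lambda$ is symplectic.

We use two standard facts, for $\Sigma$ compact and connected with nonempty boundary.

**(E)** *A positive family given near $\partial\Sigma$, with $\int_{\partial\Sigma}\lambda_p>0$ for all $p$, extends from a smaller collar to a positive family on $\Sigma$.*

To see this, take an area form $\sigma$ and a cutoff $\rho$ that equals 1 near $\partial\Sigma$ and is supported in a thin collar. Choose $k(p)>0$ so that $\sigma_p=\rho\,d\lambda_p+k(p)(1-\rho)\sigma$ has integral $\int_{\partial\Sigma}\lambda_p$. Then add to $\rho\lambda_p$ a compactly supported primitive of $\sigma_p-d(\rho\lambda_p)$, chosen smoothly in $p$.

**(M)** *Let $\lambda^t$ be a path of horizontal forms, independent of $t$ near $\partial\Sigma$ and toric near $\partial X_Q$. If all the forms $\omega+d\lambda^t$ are symplectic, then they are symplectomorphic.*

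Indeed, Moser's vector field vanishes near $\partial\Sigma$. Near $\partial X_Q$ it preserves the moment map $\mu$, because $\partial_t\lambda^t$ vanishes on the torus orbits. So its flow exists.

Fix a compact surface $S$ of genus one with one boundary circle. Fix a 1-form $\alpha$ on $S$ with $d\alpha>0$ and $\int_Sd\alpha=1$, whose Liouville field points outward. For smooth $H>0$ on $Q$ put
$$M(Q,H)=\big(S\times X_Q,\ \omega+d(H\alpha)\big).$$

**Lemma 9.**

(a) *If $\beta:X_{Q'}\to X_Q$ is a symplectic embedding and $H'\le H\circ\beta$, then $M(Q',H')$ embeds in $M(Q,H)$.*

(b) *Let $\lambda$ be a positive family on a connected punctured surface $C$ of positive genus. If $H(p)<\int_Cd\lambda_p$ on $Q$, then $M(Q,H)$ embeds in $(C\times X_Q,\omega+d\lambda)$.*

*Proof.* (a) Let $\psi^t$ be the Liouville flow, defined for $t\le0$. Use the map $(\zeta,u)\mapsto(\psi^{t(u)}\zeta,\beta u)$, where $e^{t(u)}=H'(u)/H(\beta u)$. It pulls $H\alpha$ back to $H'\alpha$, since $\alpha$ vanishes on the Liouville field.

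(b) Choose a compact connected subsurface $\Sigma\subset C$ that contains a copy of $S$ in its interior and has $\int_\Sigma d\lambda_p>H(p)$ on $Q$. Apply (E) to $\Sigma\setminus\operatorname{int}S$. This extends $H\alpha$ to a positive family on $\Sigma$ that equals $\lambda$ near $\partial\Sigma$. Interpolate linearly and apply (M). $\square$

**Proposition 10.** *Let $\Delta$ be a corner containing $\Delta(a_1,\dots,a_m)$. Let $G>0$ be continuous and concave on $\Delta$, with $\int_\Delta G>\operatorname{vol}E(a)$. Then $E(a)$ embeds in $M(\Delta,H)$ for every smooth $H\ge G$.*

*Proof.* The function $h_0=a_n\max(0,1-\sum_{i\le m}p_i/a_i)$ is convex, vanishes on $\partial^+\Delta$, and has integral $\operatorname{vol}E(a)$. So Lemma 8 applies to $W=G-h_0$. Choose $0<\epsilon<\min H$ with $(K+W)\circ\beta>K+4\epsilon$. Choose smooth toric functions $h,K_0,K_1$ with
$$h_0<h<h_0+\epsilon,\qquad K<K_0<K+\epsilon,\qquad -3\epsilon<K_1-K-W<-2\epsilon.$$
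Then
$$K_1\circ\beta>K_0,\qquad H-h-(\epsilon+K_1-K_0)>0.\tag{5}$$

Take a nonseparating annulus $A=[0,1]\times\mathbb R/\mathbb Z\subset\operatorname{int}S$, with coordinates $(s,\theta)$. Take a disc $D\subset\operatorname{int}S$ disjoint from $A$. Identify $D$ with the standard disc of area 1, with radial primitive $\alpha_0$.

By (E) and (5), there are positive families $\lambda^0,\lambda^1$ on $S\setminus\operatorname{int}A$, both equal to $H\alpha$ near $\partial S$, such that

* $\lambda^0=\epsilon s\,d\theta$ near $\partial A$;
* $\lambda^1=(\epsilon s+K_j)\,d\theta$ near $\{s=j\}$ for $j=0,1$, and $\lambda^1=h\alpha_0$ on $D$.

For $\lambda^1$, we apply (E) to the complement of $A\cup D$.

Let $\chi(s)$ be nondecreasing, equal to 0 near $s=0$ and to 1 near $s=1$. Let $\gamma_\tau$ be an isotopy in $\operatorname{Ham}(\Delta)$ from the identity to $\beta^{-1}$. Put $\Psi_\tau(s,\theta,u)=(s,\theta,\gamma_{\tau\chi(s)}u)$. Define
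$$\omega_{\tau,t}=\begin{cases}\Psi_\tau^*\Big(\omega+d\big[(\epsilon s+t(1-\chi)K_0+t\chi\,K_1\circ\beta)\,d\theta\big]\Big)&\text{over }A,\\ \omega+d\big((1-t)\lambda^0+t\lambda^1\big)&\text{elsewhere.}\end{cases}$$
Both pieces are symplectic. For the first, the coefficient of $d\theta$ is strictly increasing in $s$ by (5).

Since $\gamma$ is Hamiltonian, $\Psi_\tau^*\omega=\omega+d(F_\tau\,ds)$ for functions $F_\tau$ supported in the interior of $A\times X_\Delta$. So both pieces have the form $\omega+d\lambda$, with $\lambda$ horizontal and toric near $\partial X_\Delta$. These 1-forms match along $\partial A$ when $t=0$, and also when $\tau=1$.

Join $\omega+d(H\alpha)$ linearly to $\omega_{0,0}$. Then move $(\tau,t)$ from $(0,0)$ to $(1,0)$, and on to $(1,1)$. By (M), $M(\Delta,H)$ is symplectomorphic to $(S\times X_\Delta,\omega_{1,1})$.

Over $D$ this last form is $\omega+d(h\alpha_0)$. The map $(\zeta,u)\mapsto(u,\sqrt{h(u)}\,\zeta)$ identifies this part with $\{(u,z_n):u\in X_\Delta,\ \pi|z_n|^2\le h(u)\}$, which contains $E(a)$. $\square$

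## 4. Proof of Theorem 5

**Proposition 11.** *Let $\Omega,P,\Pi$ be as in Theorem 5, and let $\Omega^+$ be a convex polytope containing $\Omega$ in its interior. There are a connected punctured surface $C$ of positive genus and a positive family $\lambda_p$ on $C$, $p\in\operatorname{int}\Pi$, with the following properties.*

(a) *The function $H(p)=\int_Cd\lambda_p$ is concave and piecewise affine, and $\int_\Pi H=\operatorname{vol}\Omega$.*

(b) *Every relatively compact open subset of $(C\times T_\Pi,\omega+d\lambda)$ embeds in $T_{\Omega^+}$.*

*Proof.* Put $\operatorname{Log}z=(\log|z_i|^2)_i$, and normalize $d^c$ by $d^c\log|z_i|^2=d\theta_i$. For a full-dimensional polytope $Y$ let $\sigma_Y$ be its support function, and put
$$F_Y(\xi)=\log\sum_{v\text{ vertex of }Y}e^{\langle v,\xi\rangle}.$$
Then $F_Y=\sigma_Y+O(1)$, its Hessian is positive definite, and its gradient is a diffeomorphism onto $\operatorname{int}Y$. The same holds if we insert positive coefficients or further points of $Y$ in the sum. In particular, $dd^c(F_Y\circ\operatorname{Log})$ makes the complex torus symplectomorphic to $T_Y$.

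*Step 1: the curve and the family.* Translate $P$ so that its vertices are $0,u,u'$. This does not change $\Pi$. Let
$$f=1+z^u+z^{u'},\qquad C=\{f=0\}\subset(\mathbb C^*)^2.$$
We use the classical description of such a curve [Kh]. It is smooth and connected, and its genus is the number of interior lattice points of $P$. An edge $e$ of $P$, with lattice length $|e|$ and primitive outer normal $\nu_e$, contributes $|e|$ punctures. At each of them, $\operatorname{Log}z=\nu_e\log|\zeta|^{-2}+O(1)$ in a local coordinate $\zeta$.

Consider the $(n+1)$-dimensional polytope
$$Y=\{(q,y,r):y\ge0,\ (q+yP)\times\{r\}\subset\Omega\}.$$
It projects onto $\Pi$. Let $Y_p\subset\mathbb R^2$ be its fibre over $p=(y,r)$, and let $F=F_Y$. For real $s$ define
$$Z_s=\{(z,w,z')\in(\mathbb C^*)^2\times\mathbb C^*\times(\mathbb C^*)^{n-2}:f(z)=sw\},$$
$$\Phi_s=F\big(\operatorname{Log}z,\ \log(|w|^2+s^2),\ \operatorname{Log}z'\big).$$
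Since $F$ is increasing in its middle argument, $dd^c\Phi_s$ is a Kähler form on $Z_s$.

*Step 2: the central fibre.* We have $Z_0=C\times(\mathbb C^*)^m$. Write $\xi=\operatorname{Log}z$ and $\tau=\operatorname{Log}(w,z')$. For fixed $\xi$, the map $\tau\mapsto p=\partial_\tau F$ is a diffeomorphism onto $\operatorname{int}\Pi$. This identifies $Z_0$ with $C\times T_\Pi$. Put
$$G_p(\xi)=\min_\tau\big(F(\xi,\tau)-\langle p,\tau\rangle\big),\qquad\lambda_p=d^c(G_p\circ\operatorname{Log})|_C.$$
Since $\nabla G_p=\partial_\xi F$, we get $d^c\Phi_0=\lambda+\sum p_j\,d\theta_j$. The Hessian of $G_p$ is a Schur complement of that of $F$, so it is positive definite. Hence $d\lambda_p>0$.

*Step 3: proof of (a).* Linear programming duality gives $G_p=\sigma_{Y_p}+O(1)$. So at a puncture belonging to $e$, the subharmonic function $G_p\circ\operatorname{Log}$ equals $\sigma_{Y_p}(\nu_e)\log|\zeta|^{-2}+O(1)$. Its circular means are convex in $\log|\zeta|^{-2}$, so their slope tends to $\sigma_{Y_p}(\nu_e)$. By Stokes' theorem,
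$$H(p)=\sum_e|e|\,\sigma_{Y_p}(\nu_e)=\operatorname{MV}(P,Y_p),$$
where $\operatorname{MV}(P,P')=\operatorname{area}(P+P')-\operatorname{area}P-\operatorname{area}P'$ is the mixed area. Each $\sigma_{Y_p}(\nu_e)$ is concave and piecewise affine in $p$, because $Y$ is a convex polytope.

Write the slice of $\Omega$ at height $r$ as $\{q:\langle n_j,q\rangle\le b_j\}$, with unit vectors $n_j$. Then
$$Y_{(y,r)}=\{q:\langle n_j,q\rangle\le b_j-y\,\sigma_P(n_j)\}.$$
If $l_j$ are the edge lengths of this polygon, then
$$-\partial_y\operatorname{area}Y_{(y,r)}=\sum_jl_j\,\sigma_P(n_j)=\operatorname{MV}(Y_{(y,r)},P)=H(y,r).$$
At $y=0$ the polygon is the slice of $\Omega$, and at the largest $y$ it has area zero. Integrating in $y$ and $r$ gives $\int_\Pi H=\operatorname{vol}\Omega$.

*Step 4: proof of (b).* The family $Z_s$ is smooth along $Z_0$, since $df\ne0$ on $C$. By Moser's argument, a relatively compact open subset of $Z_0$ embeds symplectically in a compact part of $Z_s$ for small $s\ne0$. Fix such an $s$.

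Forgetting $w$ identifies $Z_s$ with $\{f\ne0\}\subset(\mathbb C^*)^n$. Substituting $w=f/s$ in $\Phi_s$ gives a smooth strictly plurisubharmonic function $\phi$ on all of $(\mathbb C^*)^n$. Since $0\in P$, we have $\log(|f/s|^2+s^2)\le\sigma_P(\xi)+O(1)$. With $\rho=\operatorname{Log}z'$, it follows that
$$\phi\le\max_{(q,y,r)\in Y}\big(\langle q,\xi\rangle+y\,\sigma_P(\xi)+\langle r,\rho\rangle\big)+O(1)\le\sigma_\Omega(\xi,\rho)+O(1).$$
Thus $\psi=F_{\Omega^+}\circ\operatorname{Log}$ satisfies $\psi-\phi\to+\infty$ at infinity.

For a large constant $k$, the regularized maximum $\phi'$ of $\phi$ and $\psi-k$ is strictly plurisubharmonic. It equals $\phi$ near our compact set and equals $\psi-k$ outside a larger compact set. Moser's argument along the segment from $\phi'$ to $\psi-k$ identifies $((\mathbb C^*)^n,dd^c\phi')$ with $T_{\Omega^+}$. $\square$

*Proof of Theorem 5.* By rescaling, it suffices to embed each strictly smaller multiple of $E(a)$ in each $T_{\Omega^+}$. Shrink $a$ and apply a lattice map to $\Pi$. We may then assume:

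* $\operatorname{vol}E(a)<\operatorname{vol}\Omega$;
* $\operatorname{int}\Pi$ contains a translate of $\Delta'=\Delta(a_1,\dots,a_m)$;
* $\Pi$ lies in the interior of a large corner $\Delta_0$, so that $T_\Pi\subset X_{\Delta_0}$.

Take $C,\lambda,H$ from Proposition 11, and extend $H$ to $\Delta_0$ as the minimum of its affine pieces. Write $\Pi=\{\ell_1\ge0,\dots,\ell_k\ge0\}$ with $\ell_j$ affine, and put
$$H_0=\min(H,N\ell_1,\dots,N\ell_k)-1/N,\qquad Q=\{H_0\ge0\}\subset\operatorname{int}\Pi.$$
For large $N$, $H_0$ is positive on the translate of $\Delta'$, and $\int_QH_0>\operatorname{vol}E(a)$.

Sliding a translate of $\Delta'$ in each coordinate direction produces $\Delta'$ itself. Hence $\mathcal RH_0>0$ on $\Delta'$. For small $\delta>0$ put
$$G=\mathcal RH_0-\delta\Big(2+\sum p_i\Big),\qquad\Delta=\{G\ge\delta\}.$$
Then $G$ is concave, piecewise affine and strictly decreasing in each variable. So $\Delta$ is a corner containing $\Delta'$. By equimeasurability, $\int_\Delta G\to\int_QH_0$ as $\delta\to0$. We may therefore assume $\int_\Delta G>\operatorname{vol}E(a)$.

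Lemma 7 gives $\beta\in\operatorname{Ham}(\Delta_0)$ with $H_0\circ\beta\ge G+\delta$. In particular $\beta(X_\Delta)\subset X_Q$. Choose smooth functions with $G\le\tilde G\le G+\delta$ on $\Delta$ and $H_0<\tilde H<H$ on $Q$. Proposition 10 and Lemma 9 give embeddings
$$E(a)\to M(\Delta,\tilde G)\to M(Q,\tilde H)\to C\times T_\Pi.$$
The image is compact, so Proposition 11(b) completes the proof. $\square$

## 5. Proofs of Theorems 1–3

We work with reciprocal axes. Write $\prod x$ for the product of the entries of a positive tuple $x$.

Call $x$ *good* if there is a tuple $y\le x$ (entrywise), with $\prod y=1$, such that
$$E(1/y,b)\hookrightarrow E(1,\dots,1,b)$$
for every tuple $b$, possibly empty.

The tuple $(1)$ is good. Goodness is preserved by permuting entries, increasing entries and concatenating. A good tuple has product at least 1. If $(R/a_1,\dots,R/a_n)$ is good, then $c(a)\le R$.

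**Lemma 12.** *Let $y_1,y_2>0$, let $i\ge0$ be an integer, and put $w=iy_1+y_2$. For every tuple $b$,*
$$E\big(1/w,\ w/(y_1y_2),\ b\big)\hookrightarrow E(1/y_1,1/y_2,b).$$

*Proof.* The lattice map $(p_1,p_2)\mapsto(p_2,p_1-ip_2)$ sends $\Delta(1/y_1,1/y_2)$ to a triangle of height $w/(y_1y_2)$. By area, its longest horizontal chord has length $1/w$. Sliding it horizontally and then vertically gives $\Delta(1/w,w/(y_1y_2))$.

Apply this lattice map to $\Delta(1/y_1,1/y_2,b)$, whose slices are scaled copies of the triangle. Translate the image into the interior of a large corner and call it $\Omega$. Let $f$ be the minimum of the affine functions defining $\Omega$. Then $\{\mathcal Rf\ge0\}=\Delta(1/w,w/(y_1y_2),b)$ and $\mathcal Rf(0)>0$. By concavity, $\mathcal Rf>0$ on each smaller multiple of this simplex. Lemma 7 maps the corresponding ellipsoid into $\{f>0\}=T_\Omega$. $\square$

Applying the lemma to $(1,1)$, and then to $(1,2,\frac12)$, shows that
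$$(k,1/k)\ \text{ and }\ (k,2/k,1/2)\ \text{ are good for all integers }k\ge2.\tag{6}$$

To *split* a pair of entries $(t,z)$ means to replace it by $(t/2,t/3)$. This multiplies the product by $t/(6z)$.

**Lemma 13.** *Let $\prod x\ge1$. Suppose a sequence of splittings, with nonincreasing ratios $t/z$, turns $x$ into a good tuple. Then $x$ is good.*

*Proof.* The logarithm of the product is concave along the sequence and nonnegative at both ends. So every intermediate product is at least 1, and it suffices to treat one splitting.

Let $x=(t,z,x')$, and let $y\le(t/2,t/3,x')$ be as in the definition of goodness. Choose $z_0\le z$ with $tz_0\prod x'=1$. Since $\Delta(1/y,b)\supset\Delta(2/t,3/t,1/x',b)$, Corollary 6 gives
$$E(1/t,1/x',b,1/z_0)\hookrightarrow E(1/y,b)\hookrightarrow E(1,\dots,1,b).\qquad\square$$

**Proposition 14.** *Let $\prod x\ge1$. Suppose each entry less than 1 can be assigned either one entry $\ge3$ or two entries $\ge2$, with no entry used twice. Then $x$ is good.*

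*Proof.* Split each entry $z<1$ with one of its assigned entries $t$, in order of decreasing $t/z$. Each group becomes either $(t/2,t/3)\ge(1,1)$ or $(t',t/2,t/3)\ge(2,1,\frac12)$. All other entries are at least 1. The result is good by (6), so Lemma 13 applies. $\square$

### Proof of Theorem 1

The multiples $ja_i$ that are less than $2a_1$ all have $j=1$. Hence $e_n(a)\ge\min(a_n,2a_1)$, and (1) gives the lower bound.

If $a_n\le2a_1$, the inclusion $E(a)\subset B(a_n)$ attains this bound. Otherwise put $R=\max(V(a),2a_1)$ and $x_i=R/a_i$. Then $\prod x\ge1$. If $x_i<1$ then $a_i>2a_1$, and if $a_i=a_1$ then $x_i\ge2$. So Proposition 14 applies, and $c(a)\le R$. $\square$

### Proof of Theorem 2

The lower bound is (1). Rescale so that $\max(V,e_4)=1$, and put $x_i=1/a_i$. Then $x_1\ge x_2\ge x_3$, $\prod x\ge1$ and $\sum\lfloor x_i\rfloor\ge4$. We must show $E(a)\hookrightarrow B(1)$. This is clear if $x_3\ge1$, so assume $x_3<1$.

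*Case $x_2\ge1$.* Then $x_1\ge3$ or $x_2\ge2$, and Proposition 14 applies.

*Case $x_2<1/3$.* Then $x_1>9$. Splitting $(x_1,x_3)$ increases the product and gives $(x_1/2,x_1/3,x_2)$. This is good by Proposition 14, so $x$ is good by Lemma 13.

*Case $1/3\le x_2<1$.* Then $a_1\le1/4$ and $a_2\le3$. Let $\Omega$ be the image of $\Delta(1,1,1)$ under the lattice map
$$(p_1,p_2,p_3)\mapsto(p_2,\ p_3,\ p_1+2p_2+3p_3).$$
Let $P$ have vertices $(0,1),(0,2),(3,0)$. It contains $(1,1)$ in its interior.

The points $(\frac34,0,\frac14)$, $(0,0,\frac12)$, $(0,\frac34,0)$ of $\Delta(1,1,1)$ map to the vertices of $\frac14P\times\{\frac32\}$. So $\Pi$ contains $(\frac14,\frac32)$. It also contains $(0,0)$ and $(0,3)$. These three points span the image of $\Delta(\frac14,3)$ under $(y,r)\mapsto(y,r+6y)$. Since $\Pi$ is convex, Theorem 5 gives $E(a)\hookrightarrow B(1)$. $\square$

### Proof of Theorem 3

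**Lemma 15.** *For any $n\ge1$, an $n$-tuple $x$ with $\prod x\ge3\cdot2^{n-3}$ and $\max x_i\ge2$ is good.*

*Proof.* We use induction on $n$. There is nothing to prove if all entries are at least 1, which covers $n=1$. Otherwise write $x=(t,z,x')$ with $t\ge2$ and $z<1$. The $(n-1)$-tuple $(tz/2,x')$ has product at least $3\cdot2^{n-4}$.

Suppose it has an entry $\ge2$. Then it is good by induction. Let $(y_1,y')\le(tz/2,x')$ be as in the definition. Since $y_1\le t/2$ and $t/2\ge1$, there is an integer $i\ge0$ with $w=i+y_1\in[t/2,t]$. Lemma 12, applied to $(1,y_1,y')$, shows that $(w,y_1/w,y')$ is good. This tuple is at most $x$.

Otherwise $tz<4$ and all entries of $x'$ are less than 2. Suppose $j$ of them are less than 1, and let $z'$ be their product. Then $4>tzz'\ge3\cdot2^{j-1}$, so $j\le1$. Put $k=\lfloor t\rfloor$, so that $k\ge2$ and $k\ge2t/3$.

* If $j=0$, then $z\ge3/(2t)\ge1/k$.
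* If $j=1$, then $z\ge3/t\ge2/k$ and $z'>3/4$.

In both cases $x$ is good by (6). $\square$

Rescale so that $V(a)=1$, and put $x_i=1/a_i$.

*Part (i).* Splitting $(x_1,x_n)$ gives $y=(x_1/2,x_1/3,x_2,\dots,x_{n-1})$, with
$$\prod y=x_1/(6x_n)\ge3\cdot2^{n-3}.$$
If $y$ has an entry $\ge2$, it is good by Lemma 15. Otherwise $x_1<4$ and $x_2,\dots,x_{n-1}<2$. The inequality $x_1^2x_2\cdots x_{n-1}\ge9\cdot2^{n-2}$ then forces $x_1\ge3$ and $x_2,\dots,x_{n-1}\ge9/8$. So all entries of $y$ are at least 1, and $y$ is again good. Lemma 13 shows that $x$ is good.

*Part (ii).* While some entry is less than 1, split the largest entry $t$ with the smallest entry $z$. Consider the sum of $x_i^{3/4}$ over the entries $x_i\ge1$. Initially it is at least $3^{3/4}n$. As long as this bound holds, $t\ge3$, so both new entries are at least 1. The sum then does not decrease, since $2^{-3/4}+3^{-3/4}>1$.

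So the process ends with all entries at least 1. Along the way $t$ does not increase and $z$ does not decrease. Lemma 13 applies.

*Lower bounds on the constants.* For small $\epsilon>0$ take
$$x=(3-\epsilon,\ \underbrace{2-\epsilon,\dots,2-\epsilon}_{n-3},\ 1-\epsilon,\ z),\qquad\prod x=1.$$
Then $\sum\lfloor x_i\rfloor=n-1$, so $c\ge e_n>1=V$. The ratio $x_1/z$ tends to $9\cdot2^{n-3}$ as $\epsilon\to0$.

For the second constant, $a=(1,t,\dots,t)$ with $t\ge n$ has $e_n=n$. Its $V(a)$ can be any number slightly below $n$. $\square$

## 6. Proof of Theorem 4

Recall that $pq=d^2+1$ and $\gcd(p,q)=1$. Put
$$v=(p,q,d+1,\dots,d+1)\in\mathbb Z^n.$$
Give $\mathbb{CP}^n$ the Fubini–Study form with lines of area 1, so that it contains $\operatorname{int}B(1)$. After rescaling and permuting axes, the inequality in Theorem 4 follows from this claim:

*For $s>d$, the ellipsoid $E(s/v_1,\dots,s/v_n)$ does not embed symplectically in $\mathbb{CP}^n$.*

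We use three standard properties of genus-zero Gromov–Witten invariants of closed symplectic manifolds [LT].

* They are invariant under symplectic deformation.
* They vanish for nonzero classes of nonpositive area.
* The invariant of a class is 1 if its only stable map is a rigid, regular, embedded holomorphic sphere.

**Step 1: the curve.** There is a rational plane curve $C$ of degree $d$, smooth away from a point $o\in C$, with the following local form. In suitable holomorphic coordinates at $o$, it is parametrized by
$$(z_1,z_2)=(\zeta^p+\text{higher terms},\ \zeta^q).$$
For $k=0,1$ take a line and a conic. For $k\ge2$ take Orevkov's unicuspidal curve with the single Puiseux pair $(q,p)$; see [Or] and [FLMN, Theorem 1.1].

Place the plane in $\mathbb{CP}^n$ as the intersection of hyperplanes $H_j=\{z_j=0\}$, $3\le j\le n$. We obtain a chart $(z_1,\dots,z_n)$ at $o$.

**Step 2: the blow-ups.** Let $X_0$ be the blow-up of $\mathbb{CP}^n$ at $o$ with weights $v$ in this chart. Let $D$ be its exceptional divisor and $L$ the hyperplane class. Locally $X_0$ is toric, and its fan $\Sigma_0$ is the normal fan of
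$$N_0=\{\xi\in\mathbb R^n_{\ge0}:\langle v,\xi\rangle\ge d\}.$$

Choose a projective toric resolution whose fan $\Sigma$ contains every smooth cone of $\Sigma_0$ [CLS, Theorem 11.1.9]. This gives a projective manifold $X\to X_0$. The proper faces of the orthant are not subdivided. So the exceptional divisors $D_u$ of $X\to\mathbb{CP}^n$ correspond to primitive vectors $u$ with positive entries, one of which is $v$.

The cone spanned by $v$ and the last $n-2$ basis vectors is smooth, because $\gcd(p,q)=1$. The parametrization shows that the proper transform $\tilde C$ is a smooth rational curve. It meets $D$ once, transversally, in the chart of this cone. Hence $X\to X_0$ is an isomorphism near $\tilde C$. The class $A=[\tilde C]\in H_2(X)$ satisfies
$$L\cdot A=d,\qquad D_v\cdot A=1,\qquad D_u\cdot A=0\quad(u\ne v).\tag{7}$$

**Step 3: the invariant of $A$ is 1.** In $X_0$, the proper transform $\tilde H_j$ has class $L-(d+1)D$. The proper transform $Y$ of the plane is its $(p,q)$-weighted blow-up. On $Y$ the curve $\tilde C$ has class $dL-pqD$. So $\tilde C$ has self-intersection $d^2-pq=-1$ in $Y$, and $\tilde H_j\cdot\tilde C=-1$.

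Near $\tilde C$, the surface $Y$ is the transverse intersection of the $\tilde H_j$. The normal bundle of $\tilde C$ is therefore an extension of $\mathcal O(-1)^{n-2}$ by $\mathcal O(-1)$. It has $H^0=H^1=0$, so $\tilde C$ is rigid and regular.

The class $\eta=L-dD$ vanishes on $\tilde C$. It is positive on every other irreducible curve $Z\subset X_0$, by the following three cases.

* If $Z\subset D$, then $L\cdot Z=0$, and $-D$ is ample on $D$.
* If $Z\not\subset D$ and $Z\not\subset\tilde H_j$ for some $j$, use $(d+1)\eta=d\tilde H_j+L$ and $L\cdot Z>0$.
* Otherwise $Z\subset Y$ and $L\cdot Z>0$. Use $pq\,\eta|_Y=d\tilde C+L$.

Now consider a genus-zero stable map to $X$ in class $A$. Each component either maps onto $\tilde C$ or is contracted in $X_0$. Since $L\cdot A=d$, exactly one component maps onto $\tilde C$, and it has degree one. The remaining components have total class zero, so they are constant, and stability excludes them. Thus the invariant of $A$ is 1.

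**Step 4: the obstruction.** Suppose $\varphi$ embeds $E(s/v_1,\dots,s/v_n)$ in $\mathbb{CP}^n$, with $s>d$.

The fan $\Sigma$ is the normal fan of a polyhedron $N_1\subset\mathbb R^n_{\ge0}$ with bounded complement in the orthant. The Minkowski sum $N=N_0+\epsilon N_1$ also has normal fan $\Sigma$. Write
$$N=\{\xi\ge0:\langle u,\xi\rangle\ge\rho_u\text{ for all }u\}.$$
Then $\rho_v\ge d$. For small $\epsilon>0$, the closure of $\mathbb R^n_{\ge0}\setminus N$ lies in $\{\langle v,\xi\rangle<s\}$.

We can therefore cut symplectically along the bounded facets of $N$, inside the image of $\varphi$. This gives a closed symplectic manifold $X(\varphi,N)$ whose symplectic class is $L-\sum\rho_uD_u$.

This manifold is deformation equivalent to $X$, by an equivalence preserving $L$ and the $D_u$. The deformation has three stages.

1. Replace $N$ by $\tau N$ and decrease $\tau$ from 1 to a small positive value.
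2. On a sufficiently small ellipsoid, isotope $\varphi$ to the standard toric embedding at a fixed point [McS1, §2.1]. The cut manifold is now the toric Kähler manifold obtained by modifying $\mathbb{CP}^n$ according to $\Sigma$ in a standard affine chart.
3. Join that chart to the chart of Step 1 by a path of germs of holomorphic charts. This gives a smooth family of Kähler manifolds ending at $X$.

Hence $A$ has invariant 1 in $X(\varphi,N)$. But by (7) its area there is $d-\rho_v\le0$. This contradiction proves the claim.

Finally, take $t$ and $b_i$ as in the theorem. The inequality just proved, together with (2), gives $c(1,b,t)\ge c(1,t)$. Conversely, let $R=c(1,t)$. The suspension theorem of [BH1] quoted in §1 gives $E(1,t,b)\hookrightarrow E(R,R,b)\subset B(R)$. $\square$
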